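\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Sup-functionals of fractional Brownian motion at $H=1/2$]{A short proof of the formulas for the derivatives of sup-functionals of fractional Brownian motion at $H=\tfrac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisewski, D\c{e}bicki and Rolski found the derivatives in the Hurst parameter, at $H=\tfrac12$, of the expected supremum of drifted fractional Brownian motion, of the Wills functional and of the Piterbarg constants. We give a short, self-contained proof of their two formulas, for the same range of drifts and of finite or infinite time horizons. It rests on one observation: a single weighted H\"older constant of the driving Brownian motion bounds the difference quotient in $H$ of the Mandelbrot--Van Ness field at all times simultaneously.
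\end{abstract}

\maketitle

\section{Introduction}

Expectations involving the supremum of fractional Brownian motion arise as mean workloads of Gaussian queues and as constants in the tail asymptotics of Gaussian processes; see \cite{Man07,Pit96}. In the Brownian case they can be computed, and it is natural to ask how they respond when the Hurst parameter moves away from $\tfrac12$.

For $H\in(0,1)$, write $\{B_H(t):t\ge0\}$ for fractional Brownian motion (fBm): the continuous centered Gaussian process with $B_H(0)=0$ and $\e(B_H(t)-B_H(s))^2=|t-s|^{2H}$. Given a drift $a\in\R$ and a horizon $T\in(0,\infty]$, put
\begin{align*}
\mathscr M_H(T,a)&:=\e\sup_{t\in[0,T]}\big(B_H(t)-at\big),\\
\mathscr P_H(T,a)&:=\e\exp\Big\{\sup_{t\in[0,T]}\big(\sqrt2B_H(t)-at^{2H}\big)\Big\}.
\end{align*}
Several classical quantities are of this form:
\begin{itemize}
\item[(i)] $\mathscr M_H(T,a)$ is the mean content at time $T$ of an initially empty fluid queue fed by fBm;
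\item[(ii)] $\mathscr P_H(T,1)$ is the Wills functional, and $\mathscr H_H:=\lim_{T\to\infty}\mathscr P_H(T,1)/T$ is the Pickands constant;
\item[(iii)] $\mathscr P_H(\infty,a)$, for $a>1$, is the Piterbarg constant.
\end{itemize}

First-order expansions around $H=\tfrac12$ were obtained by perturbation theory in \cite{DW15,DRW17}. Bisewski, D\c{e}bicki and Rolski \cite{BDR} then proved that $\mathscr M_H$ and $\mathscr P_H$ are differentiable at $H=\tfrac12$, and gave integral formulas for the derivatives. Relying on their proof, Bisewski \cite{Bis22} evaluated the first formula in closed form.

The proof in \cite{BDR} couples all the fBms through the representation of Mandelbrot and Van Ness \cite{MvN}. It develops the $H$-derivatives of this field, following \cite{ST04}, and estimates a Taylor remainder. It then needs tail bounds for the argmax of fBm, and moment bounds for Gaussian processes evaluated at that random time. These steps use the inequalities of Borell, Sudakov--Fernique and Slepian, together with the tail asymptotics of \cite{HP99}.

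The aim of this note is to prove the same theorems without those steps. From \cite{BDR} we take the choice of coupling, the idea of writing it with Lebesgue integrals, and the final conditioning on the Brownian maximum. The simplification lies in the differentiation, which is the bulk of that proof. We write the coupling exactly as
\[
B_{1/2+h}=B+hG_h,\qquad\text{with}\quad |G_h(t)|\le CK(1+t)^{3/4},
\]
where $K$ is one random variable, independent of the values of $h$ and $t$, with all exponential moments. This inequality confines every maximizer to a common random interval, and it also supplies the integrable majorant. What remains is the elementary envelope argument for differentiating a maximum, which goes back to Danskin \cite{Dan66}.

Related pathwise results are known. Koch and Neuenkirch \cite{KN19} proved smoothness of the field in $H$ on bounded time intervals, and Haress and Richard \cite{HR22} proved weighted H\"older bounds on the half-line; see the survey \cite{KNP25}. We use neither these results nor any lemma of \cite{BDR}.

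In Section~\ref{s:prelim} we collect the classical facts that we need and introduce $K$. The results are stated in Section~\ref{s:main}. Section~\ref{s:field} constructs $G_h$, and Section~\ref{s:proof} proves both theorems at once. Appendix~\ref{app}, which the proof of the theorems does not use, simplifies the resulting integrals.

\section{Preliminaries}\label{s:prelim}

Throughout, $\{B(t):t\in\R\}$ is a two-sided standard Brownian motion and $h:=H-\tfrac12$. By \cite{MvN}, if
\begin{equation}\label{eq:MvN}
X_h(t):=\int_{-\infty}^0\big((t-s)^h-(-s)^h\big)\dd B(s)+\int_0^t(t-s)^h\dd B(s)
\end{equation}
and $D(h):=(\e X_h(1)^2)^{-1/2}$, then $D(h)X_h$ has the finite-dimensional distributions of $B_H$.

Suppose that $T<\infty$ and $a\in\R$, or that $T=\infty$ and $a>0$. Almost surely, $Y(t):=B(t)-at$ attains its maximum $M$ over $[0,T]$ at a unique time $\tau$. By \cite{Shepp} and \cite[2.1.13.4]{BS02}, the pair $(\tau,M)$ has the density
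\begin{equation}\label{eq:p}
p(t,y;T,a)=f_t(y)\,e^{-ay-a^2t/2}\,c_a(T-t),\qquad 0<t<T,\ y>0,
\end{equation}
where
\[
f_t(y):=\frac{ye^{-y^2/(2t)}}{\sqrt{2\pi t^3}},\qquad
c_a(r):=\sqrt{\frac2{\pi r}}\,e^{-a^2r/2}+a\erfc\big(-a\sqrt{r/2}\,\big),
\]
and $c_a(\infty):=2a$. Given $(\tau,M)=(t,y)$, the path $\{Y(t)-Y(t-s):s\in[0,t]\}$ is a three-dimensional Bessel bridge from $0$ to $y$; see \cite[Prop.~2]{AGP95}, and \cite{Wil74} for $T=\infty$. Hence
\begin{equation}\label{eq:I}
I(t,y):=\e\Big(\int_0^t\frac{Y(t)-Y(t-s)}{s}\dd s\ \Big|\ \tau=t,\ M=y\Big)
\end{equation}
depends on neither $a$ nor $T$. An explicit expression for it is given in \eqref{eq:Iexplicit}.

We also use two standard integrability results. By Kolmogorov's continuity theorem \cite[Theorem~I.2.1]{RY99}, the $\tfrac13$-H\"older constant of $B$ on a bounded interval has finite mean. By Fernique's theorem \cite{Fer70}, if $(\xi_n)$ is a centered Gaussian sequence and $\xi:=\sup_n|\xi_n|$ is a.s.\ finite, then $\e e^{\varepsilon\xi^2}<\infty$ for some $\varepsilon>0$. We apply them to
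\begin{equation}\label{eq:K}
K:=1+\sup_{s\ne t}\frac{|B(t)-B(s)|}{|t-s|^{1/3}\,(1+|s|\vee|t|)^{1/3}}.
\end{equation}

\begin{lemma}\label{lem:K}
For every $c>0$ we have $\e e^{cK}<\infty$.
\end{lemma}

\begin{proof}
Let $K_n$ be the $\tfrac13$-H\"older constant of $B$ on $[-2^n,2^n]$. By scaling, $\e K_n=2^{n/6}\,\e K_0$. If $n\ge0$ is the least integer with $|s|\vee|t|\le2^n$, then $1+|s|\vee|t|\ge2^{n-1}$. Thus $K\le1+\sum_{n\ge0}2^{(1-n)/3}K_n$, which has finite mean. Now apply Fernique's theorem, taking the supremum in \eqref{eq:K} over rational $s,t$.
\end{proof}

\section{Main results}\label{s:main}

Denote by $\mathscr M'_{1/2}$ and $\mathscr P'_{1/2}$ the two-sided derivatives of $\mathscr M_H$ and $\mathscr P_H$ in $H$ at $H=\tfrac12$. The following are Theorems~1 and~2 of \cite{BDR}; our references to that paper follow its arXiv numbering.

\begin{theorem}\label{thm:M}
Let $T\in(0,\infty)$ and $a\in\R$, or let $T=\infty$ and $a>0$. Then $\mathscr M'_{1/2}(T,a)$ exists and equals
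\[
\int_0^T\!\!\int_0^\infty\Big(y(1+\log t)+at\log t-I(t,y)\Big)\,p(t,y;T,a)\dd y\dd t.
\]
\end{theorem}

\begin{theorem}\label{thm:P}
Let $T\in(0,\infty)$ and $a\in\R$, or let $T=\infty$ and $a>1$. Then $\mathscr P'_{1/2}(T,a)$ exists and equals
\[
\int_0^T\!\!\int_0^\infty\sqrt2\Big(y(1+\log t)-\tfrac a{\sqrt2}\,t\log t-I(t,y)\Big)e^{\sqrt2y}\,p\big(t,y;T,\tfrac a{\sqrt2}\big)\dd y\dd t.
\]
\end{theorem}

The function $I$ can be eliminated from both formulas, as we show in Appendix~\ref{app}. Part (i) of the next corollary is equivalent to the incomplete gamma formula of \cite{Bis22}. We have not seen part (ii) elsewhere.

\begin{corollary}\label{cor}
Under the assumptions of Theorems~\ref{thm:M} and~\ref{thm:P}, respectively,
\begin{itemize}
\item[(i)] $\displaystyle\mathscr M'_{1/2}(T,a)=\int_0^T\frac{\log s}{\sqrt{2\pi s}}\,e^{-a^2s/2}\dd s$;
\item[(ii)] $\displaystyle\mathscr P'_{1/2}(T,a)=\int_0^T\frac{\log s}{\sqrt{\pi s}}\,e^{-a^2s/4}\,\mathscr P_{1/2}(T-s,a)\dd s+2(1-a)\,\e\big(e^{\sqrt2M}\tau\log\tau\big)$,
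\end{itemize}
where in {\rm(ii)} the pair $(\tau,M)$ corresponds to the drift $a/\sqrt2$.
\end{corollary}

\begin{remark}
For $a=1$ the last term in {\rm(ii)} vanishes. Since $\mathscr P_{1/2}(T,1)$ increases in $T$ and $\mathscr H_{1/2}=1$, dominated convergence gives
\[
\lim_{T\to\infty}\frac{\mathscr P'_{1/2}(T,1)}T=\int_0^\infty\frac{\log s}{\sqrt{\pi s}}\,e^{-s/4}\dd s=-2\gamma_{\rm E},
\]
where $\gamma_{\rm E}$ is Euler's constant. This limit was found with computer algebra in \cite[Remark~1]{BDR}. It agrees with the value of the derivative of $\mathscr H_H$ obtained in \cite{DRW17}, but we make no claim about exchanging the limits in $T$ and $H$.
\end{remark}

\section{The difference quotient of the Mandelbrot--Van Ness field}\label{s:field}

From now on $|h|\le\delta:=\tfrac1{24}$. The letter $C$ denotes deterministic constants, which may depend on $a$ and $T$ but not on $h$ or $t$.

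\begin{proposition}\label{prop:G}
There is an a.s.\ continuous random field $G_h(t)$, indexed by $(h,t)\in[-\delta,\delta]\times[0,\infty)$, with the following properties.
\begin{itemize}
\item[(i)] For each $h$, the process $B+hG_h$ is an fBm with $H=\tfrac12+h$.
\item[(ii)] Almost surely, $|G_h(t)|\le CK(t^{1/4}+t^{3/4})$ for all $h$ and $t$.
\item[(iii)] For $t>0$, with $N(t):=-\int_0^\infty\frac{B(-tv)}{v(1+v)}\dd v$,
\[
G_0(t)=(1+\log t)B(t)-\int_0^t\frac{B(t)-B(t-s)}s\dd s+N(t).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{eq:A}
A_h(t):=\int_0^\infty\big((1+v)^{h-1}-v^{h-1}\big)B(-tv)\dd v-\int_0^1v^{h-1}\big(B(t)-B(t-tv)\big)\dd v,
\end{equation}
and let $\rho(t):=t^{1/3}(1+t)^{1/3}$. From \eqref{eq:K} we read off
\[
|B(t)|\le K\rho(t),\qquad|B(-tv)|\le K\rho(t)\rho(v),\qquad|B(t)-B(t-tv)|\le K\rho(t)v^{1/3},
\]
the last one for $v\le1$. Both kernels in \eqref{eq:A} are at most $v^{-1-\delta}$ in absolute value on $(0,1]$, and the first is at most $2v^{\delta-2}$ in absolute value on $[1,\infty)$. So both integrands are dominated by
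\begin{equation}\label{eq:dom}
CK\rho(t)\min\{v^{-2/3-\delta},\,v^{-4/3+\delta}\},
\end{equation}
which is integrable in $v$. Therefore $A_h(t)$ is continuous in $(h,t)$, and $|A_h(t)|\le CK\rho(t)$.

We claim that, for fixed $h$ and $t>0$,
\begin{equation}\label{eq:XA}
X_h(t)=t^h\big(B(t)+hA_h(t)\big)\quad\text{a.s.}
\end{equation}
On the right, substitute $r=tv$ and write each increment of $B$ as the Wiener integral of an indicator. By \eqref{eq:dom} the integrals in $r$ converge absolutely in $L^2(\Omega)$, so they commute with the Wiener integral, which is a linear isometry. The resulting coefficient of ${\rm d}B(s)$ is
\begin{align*}
t^h-h\int_{t-s}^tr^{h-1}\dd r&=(t-s)^h&&\text{for }0<s<t,\\
-h\int_{-s}^\infty\big((t+r)^{h-1}-r^{h-1}\big)\dd r&=(t-s)^h-(-s)^h&&\text{for }s<0.
\end{align*}
This is the kernel in \eqref{eq:MvN}, which proves \eqref{eq:XA}.

Since $\e[B(1)A_h(1)]=-\int_0^1v^h\dd v$, Eq.~\eqref{eq:XA} gives
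\[
\e X_h(1)^2=1-\frac{2h}{1+h}+h^2\,\e A_h(1)^2 .
\]
Hence $D$ is continuous, and $D(h)=1+h+O(h^2)$. Now put $G_h(0):=0$ and
\[
G_h(t):=\frac{D(h)t^h-1}h\,B(t)+D(h)t^hA_h(t),\qquad t>0,
\]
where the fraction means $1+\log t$ at $h=0$. Then (i) follows from \eqref{eq:XA}, and (iii) from \eqref{eq:A}. Both coefficients in this definition are continuous in $(h,t)$ for $t>0$ and are bounded by $C(t^{2\delta}+t^{-2\delta})$, because
\[
\frac{D(h)t^h-1}h=\frac{D(h)-1}h\,t^h+\log t\int_0^1t^{uh}\dd u .
\]
Thus $|G_h(t)|\le CK(t^{1/12}+t^{-1/12})\rho(t)$. This gives (ii), and with it continuity at $t=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:M} and Theorem~\ref{thm:P}}\label{s:proof}

To treat both theorems together, choose
\begin{align*}
\Phi(y)&=y,&b&=a,&\theta&=0&&\text{for Theorem~\ref{thm:M}},\\
\Phi(y)&=e^{\sqrt2y},&b&=a/\sqrt2,&\theta&=2&&\text{for Theorem~\ref{thm:P}}.
\end{align*}
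Take $B_H:=B+hG_h$, and let
\[
Y_h(t):=B_H(t)-bt^{1+\theta h},\qquad M_h:=\sup_{t\in[0,T]}Y_h(t).
\]
The function to be differentiated at $h=0$ is $\e\Phi(M_h)$. The symbols $Y=Y_0$, $M=M_0$ and $\tau$ are those of Section~\ref{s:prelim}, with drift $b$. We have
\[
Y_h=Y+hQ_h,\qquad Q_h(t):=G_h(t)-bt\,\frac{t^{\theta h}-1}h,
\]
with $Q_0(t):=G_0(t)-\theta bt\log t$ and $Q_h(0):=0$. By Proposition~\ref{prop:G}, the field $Q$ is continuous and $|Q_h(t)|\le CK(1+t)^2$.

If $T<\infty$, put $L:=T$. If $T=\infty$, then $b>0$, and for $t\ge1$ Proposition~\ref{prop:G}(ii) gives
\[
Y_h(t)\le CKt^{3/4}-bt^{11/12}.
\]
This is negative for $t>L:=1+(CK/b)^6$, whereas $Y_h(0)=0$. In either case every $Y_h$ attains its supremum $M_h$ on the same interval $[0,L]$. On that interval $|Y|$ and all the $|Q_h|$ are at most $S:=CK^{13}$, which has all moments by Lemma~\ref{lem:K}. In particular,
\begin{equation}\label{eq:Lip}
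|M_h-M|\le|h|S.
\end{equation}

We now show in turn that
\begin{align}
\lim_{h\to0}\frac{M_h-M}h&=Q_0(\tau)\quad\text{a.s.},\label{eq:path}\\
\lim_{h\to0}\e\,\frac{\Phi(M_h)-\Phi(M)}h&=\e\big[\Phi'(M)Q_0(\tau)\big],\label{eq:mean}
\end{align}
and then evaluate the last expectation.

\medskip
\noindent{\bf Proof of Eq.~\eqref{eq:path}.}
Fix a path for which $\tau$ is unique and $Q$ is continuous, and let $\tau_h\in[0,L]$ be any maximizer of $Y_h$. As $M_h\ge Y_h(\tau)$ and $M\ge Y(\tau_h)$,
\[
hQ_h(\tau)\le M_h-M\le hQ_h(\tau_h).
\]
Moreover $Y(\tau_h)\ge M-2|h|S$, so every limit point of $\tau_h$ as $h\to0$ maximizes $Y$. Hence $\tau_h\to\tau$. The quotient in \eqref{eq:path} lies between $Q_h(\tau)$ and $Q_h(\tau_h)$, and both tend to $Q_0(\tau)$.

\medskip
\noindent{\bf Proof of Eq.~\eqref{eq:mean}.}
For $\Phi(y)=y$ this is dominated convergence, by \eqref{eq:Lip} and \eqref{eq:path}. For $\Phi(y)=e^{\sqrt2y}$, the quotient in \eqref{eq:mean} is at most $\sqrt2S(e^{\sqrt2M_h}+e^{\sqrt2M})$ in absolute value. By H\"older's inequality it is uniformly integrable, and \eqref{eq:mean} follows, as soon as
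\begin{equation}\label{eq:UI}
\sup_{|h|\le\delta}\big\|e^{\sqrt2M_h}\big\|_\alpha<\infty\quad\text{for some }\alpha>1,
\end{equation}
where $\|\cdot\|_\alpha$ is the norm of $L^\alpha(\Omega)$. If $T<\infty$, then $M_h\le CK$, and Lemma~\ref{lem:K} gives \eqref{eq:UI}.

If $T=\infty$, choose $1<\alpha<\beta<a$ and define $r$ by $1/r=1/\alpha-1/\beta$. Splitting time into unit intervals, as is usual, we get
\[
e^{\sqrt2M_h}\le\sum_{k\ge0}e^{\sqrt2B_H(k)-ak^{2H}}\,e^{\sqrt2O_k},\qquad O_k:=\max_{0\le u\le1}\big(B_H(k+u)-B_H(k)\big).
\]
The first factor is lognormal, with $L^\beta$ norm $e^{-(a-\beta)k^{2H}}$. By stationarity of increments, $O_k$ has the law of $O_0$, and $O_0\le CK$. The inequalities of Minkowski and H\"older now yield
\[
\big\|e^{\sqrt2M_h}\big\|_\alpha\le\big\|e^{CK}\big\|_r\sum_{k\ge0}e^{-(a-\beta)k^{11/12}}<\infty,
\]
which is \eqref{eq:UI}.

\medskip
\noindent{\bf Evaluation of the limit.}
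Inserting $B(t)=Y(t)+bt$ into Proposition~\ref{prop:G}(iii), we find
\[
Q_0(\tau)=M(1+\log\tau)+(1-\theta)b\,\tau\log\tau-\int_0^\tau\frac{Y(\tau)-Y(\tau-s)}s\dd s+N(\tau).
\]
By \eqref{eq:K}, \eqref{eq:dom} and $\tau\le L$, each of the four terms is at most $CK^{13}$ in absolute value. Each is therefore integrable after multiplication by $\Phi'(M)$.

Reversing the sign of $B$ on the negative half-line preserves the law of $B$, leaves $(\tau,M)$ unchanged and turns $N$ into $-N$. So $\e[\Phi'(M)N(\tau)]=0$. Conditioning the remaining terms on $(\tau,M)$ and using \eqref{eq:I}, we see that the limit in \eqref{eq:mean} equals
\begin{equation}\label{eq:final}
\int_0^T\!\!\int_0^\infty\Phi'(y)\Big(y(1+\log t)+(1-\theta)bt\log t-I(t,y)\Big)\,p(t,y;T,b)\dd y\dd t.
\end{equation}
For the two choices of $(\Phi,b,\theta)$, these are the formulas of Theorems~\ref{thm:M} and~\ref{thm:P}.\hfill$\Box$

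\appendix
\section{Calculation of the integrals in Corollary~\ref{cor}}\label{app}

Fix $t,y>0$. For $0<s<t$ and $x\ge0$, put
\[
u(x):=f_s(x),\qquad v(x):=\frac{e^{-(x-y)^2/(2(t-s))}-e^{-(x+y)^2/(2(t-s))}}{\sqrt{2\pi(t-s)}}.
\]
At time $s$, the Bessel bridge in \eqref{eq:I} has density $u(x)v(x)/f_t(y)$ on $(0,\infty)$; see \cite{Imh84}. Thus
\[
f_t(y)I(t,y)=\int_0^t\frac{w(s)}s\dd s,\qquad w(s):=\int_0^\infty x\,u(x)v(x)\dd x.
\]
We have $\partial_su=\tfrac12u_{xx}$, $\partial_sv=-\tfrac12v_{xx}$ and $u(0)=v(0)=0$. Integration by parts in $x$ gives
\begin{align*}
w'(s)&=\frac12\int_0^\infty x(u_{xx}v-uv_{xx})\dd x=-\int_0^\infty u_xv\dd x,\\
w''(s)&=-\frac12\int_0^\infty(u_{xxx}v-u_xv_{xx})\dd x=-\frac12u_x(0)v_x(0)=-\frac{f_{t-s}(y)}{\sqrt{2\pi s^3}}.
\end{align*}
As $s\uparrow t$, the measure $v(x)\dd x$ tends to the unit mass at $y$, so $w(s)\to yf_t(y)$ and $w'(s)\to-f_t'(y)$. As $s\downarrow0$, the bound $v(x)=O(x)$ gives $w(s)=O(s^{1/2})$, and the formula for $w''$ gives $w'(s)=O(s^{-1/2})$. Writing $1/s=(s\log s)''$ and integrating by parts twice, we obtain
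\begin{equation}\label{eq:Iexplicit}
\big(y(1+\log t)-I(t,y)\big)f_t(y)=-t\log t\,f_t'(y)+\int_0^t\frac{\log s}{\sqrt{2\pi s}}\,f_{t-s}(y)\dd s.
\end{equation}

Multiply \eqref{eq:Iexplicit} by $e^{-by-b^2t/2}c_b(T-t)$. In view of \eqref{eq:p}, this gives
\begin{multline*}
\big(y(1+\log t)+bt\log t-I(t,y)\big)\,p(t,y;T,b)\\
=-t\log t\;\partial_yp(t,y;T,b)+\int_0^t\frac{\log s}{\sqrt{2\pi s}}\,e^{-b^2s/2}\,p(t-s,y;T-s,b)\dd s.
\end{multline*}
Insert this into \eqref{eq:final}. In the first term, integrate by parts in $y$, noting that $p$ vanishes at $y=0$. In the second, use Fubini's theorem. Then \eqref{eq:final} becomes
\[
\e\Big[\big(\Phi''(M)-\theta b\,\Phi'(M)\big)\tau\log\tau\Big]+\int_0^T\frac{\log s}{\sqrt{2\pi s}}\,e^{-b^2s/2}\;\e\,\Phi'\Big(\sup_{[0,T-s]}Y\Big)\dd s.
\]
The use of Fubini's theorem is justified because the last expectation is at most $\e\Phi'(M)<\infty$. The two choices of $(\Phi,b,\theta)$ give parts (i) and (ii) of Corollary~\ref{cor}.\hfill$\Box$

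\end{document}
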